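\documentclass[reqno,11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage[pdfborder={0 0 0}]{hyperref}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\YY}{\mathbb{Y}}
\newcommand{\id}{\mathbf{1}}
\newcommand{\fw}{\mathbf{P}}
\newcommand{\bw}{\overleftarrow{\mathbf{P}}}
\newcommand{\vtx}[1]{\begin{tikzpicture}[scale=.5,baseline=-.5ex]
\path (-1.2,-1.2) rectangle (1.2,1.2);
\draw[dotted] (-1,0)--(1,0) (0,-1)--(0,1); #1
\fill (0,0) circle (.13);\end{tikzpicture}}
\newcommand{\touch}[2]{\begin{tikzpicture}[scale=.75]
\draw[red!35,line width=6pt,rounded corners=7pt] #1;
\draw[thick,->,rounded corners=7pt] (-1,0)--(0,0)--(0,1);
\draw[thick,->,rounded corners=7pt] (0,-1)--(0,0)--(1,0);
\node[left] at (-1,0) {\small $j$};
\node[below] at (0,-1) {\small $j+1$};
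\node at (0,1.5) {#2};\end{tikzpicture}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Markov Duality by Marking Lines]{Markov Duality for the Stochastic Six Vertex Model\\ by Marking Lines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short probabilistic proof of Lin's theorem that the stochastic six vertex model is dual to its space reversal with respect to Sch\"utz's functional. We put marks on some of the lines and evaluate one sum in two ways. The proof needs no induction on the number of particles and no previously known duality.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Stochastic six vertex model}
The stochastic six vertex (S6V) model of Gwa and Spohn \cite{GS92} is a random family of up-right lines in the square lattice, no two of which share an edge. Figure \ref{fig:types} shows the possible states of a vertex and their weights, which depend on $b_1,b_2\in(0,1)$. The model has Tracy--Widom fluctuations \cite{BCG16}, and under weak asymmetry it converges to the KPZ equation \cite{CGST20}. The latter result uses the duality studied here.

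\begin{figure}[ht]
\centering
\begin{tabular}{c|cccccc}
Type & I & II & III & IV & V & VI\\ \hline
& \vtx{\draw[very thick] (-1,0)--(1,0) (0,-1)--(0,1);}
& \vtx{}
& \vtx{\draw[very thick] (-1,0)--(1,0);}
& \vtx{\draw[very thick] (-1,0)--(0,0)--(0,1);}
& \vtx{\draw[very thick] (0,-1)--(0,1);}
& \vtx{\draw[very thick] (0,-1)--(0,0)--(1,0);}\\ \hline
Weight & $1$ & $1$ & $b_2$ & $1-b_2$ & $b_1$ & $1-b_1$
\end{tabular}
\caption{The vertex weights. Lines travel north and east.}
\label{fig:types}
\end{figure}

\begin{defin}
Let $\GG$ be the set of $\vec g\in\{0,1\}^{\ZZ}$ with $g_x=0$ for all sufficiently negative $x$. We say that $\vec g$ has a particle at $x$ if $g_x=1$, and we write $N_x(\vec g)=\sum_{i\le x}g_i$. Let $\YY^k$ be the set of integer vectors $\vec y=(y_1>\dots>y_k)$. We identify these with the $k$-element subsets of $\ZZ$.
\end{defin}

\begin{defin}\label{def:process}
Given $\vec g\in\GG$, let a line enter the vertex $(x,0)$ from the south whenever $g_x=1$. Visit the rows $0,1,2,\dots$ in order, each from left to right beginning at its leftmost line. At every vertex apply the following rule with an independent coin.
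\begin{itemize}
\item[(V)] A line that enters alone goes straight with probability $b_1$ if it comes from the south, and with probability $b_2$ if it comes from the west. Otherwise it turns. If two lines enter, both turn.
\end{itemize}
Set $g_x(t)=1$ if a line enters $(x,t)$ from the south, and $g_x(t)=0$ otherwise. Then $\vec g(t)$ is the \emph{S6V occupation process}. Its particles are denoted by $x_1(t)<x_2(t)<\cdots$.
\end{defin}

Under (V) lines touch but never cross. Thus the $j$-th line from the left is the trajectory of $x_j$, and at a type I vertex some line $j$, coming from the west, touches line $j+1$, coming from the south.

In terms of particles, (V) says the following. Particle $j$ must jump if $x_{j-1}(t+1)=x_j(t)$, and otherwise it jumps with probability $1-b_1$. Let $d=x_{j+1}(t)-x_j(t)$, with $d=\infty$ for a last particle. The jump has length $n$ with probability $(1-b_2)b_2^{n-1}$ for $1\le n<d$, and length $d$ with probability $b_2^{d-1}$. This is exactly the update rule of \cite[Definition 1.2]{Lin19}.

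\begin{defin}
The \emph{reversed $k$-particle S6V location process} $\vec y(t)\in\YY^k$ is the mirror image of the model with $k$ particles: the set $-\vec y(t)$ evolves as the set of particles in Definition \ref{def:process}.
\end{defin}

\subsection{Markov Duality}
\begin{defin}
Markov processes $X(t)$ and $Y(t)$ are \emph{dual with respect to} a function $H$ if
\[
\EE^{x}\big[H(X(t),y)\big]=\EE^{y}\big[H(x,Y(t))\big]
\]
for all times $t$ and all states $x,y$. The superscripts indicate the initial states.
\end{defin}

Sch\"utz \cite{Sch97} found a duality for the asymmetric simple exclusion process (ASEP). In the form given in \cite{BCS14}, its functional is
\begin{equation}\label{eq:H}
H(\vec g,\vec y)=\prod_{i=1}^k g_{y_i}\,q^{-N_{y_i}(\vec g)},
\end{equation}
where $q$ is the ratio of the left and right jump rates. Our purpose is to give a simple proof of the S6V analogue, which is \cite[Theorem 1.5]{Lin19}.

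\begin{theorem}[Lin]\label{thm:main}
Let $b_1,b_2\in(0,1)$, $q=b_1/b_2$ and $k\ge1$. For all $\vec g\in\GG$, $\vec y\in\YY^k$ and $t\in\ZZ_{\ge0}$, the S6V occupation process and the reversed $k$-particle S6V location process satisfy
\begin{equation}\label{eq:main}
\EE^{\vec g}\big[H(\vec g(t),\vec y)\big]=\EE^{\vec y}\big[H(\vec g,\vec y(t))\big].
\end{equation}
\end{theorem}

\begin{remark}
The statement goes back to Corwin and Petrov \cite[Theorem 2.23]{CP16}. Their argument had a gap, and the first complete proof is Lin's; see \cite[Remark 1.6]{Lin19}.
\end{remark}

We know of two earlier proofs. Lin's is an induction on the total number of particles, with four cases according to the relative position of $\vec g$ and $\vec y$. Its base case relies on two other dualities, \cite[Theorem 2.21]{CP16} and \cite[Theorem 4.10]{Kua18}. Kuan \cite[Corollary 2.2]{Kua19} later obtained a multi-species version. He starts from the duality \cite[Theorem 4.10]{Kua18}, which is built from the representation theory of quantum groups, applies charge reversal, and then proves by induction a conjugation identity that exchanges $b_1$ and $b_2$.

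The proof below uses only rule (V) and treats all $k$ and $t$ at once. We read $H(\vec g,\cdot)$ as a measure on the ways of marking $k$ lines, in which a mark on line $j$ has weight $q^{-j}$. We then let marks change lines where two lines touch. If one forgets the lines, the marks form an S6V model, and this gives the right side of \eqref{eq:main}. If one conditions on the lines, the measure on markings is stationary, and this gives the left side. The only algebraic identity to check is $q^{-j}b_2=q^{-(j+1)}b_1$.

\subsection{Acknowledgment}
The ingredients of the proof are known, and our contribution is to observe that together they give Theorem \ref{thm:main}. The marked model is the two-class S6V model; see \cite{Agg20} and \cite[Section 2]{Lin22}. The measure on markings is a blocking measure \cite{Lig76} on the labels. Random walks on particle labels were used for ASEP by Bal\'azs and Sepp\"al\"ainen \cite{BS09}, and for the S6V model by Landon and Sosoe \cite{LS23}. The closest precedent for Step 2 below is due to Borodin and Bufetov \cite[Proposition 3.1 and Remark 3.2]{BB24}. They show that ASEP preserves a Mallows coloring of its particles, and note that the same holds for the S6V model. Lemma \ref{lem:reversal} is the familiar space-time reversal symmetry. The scheme of deriving duality from a commutation relation and reversibility is that of \cite{Sch97}. For symmetric systems, Carinci, Giardin\`a and Redig \cite{CGR19} interpret it through the removal of a uniformly chosen particle. None of these results is assumed below.

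\section{Proof of Theorem \ref{thm:main}}

For $\vec z,\vec y\in\YY^k$, let $\fw_t(\vec z,\vec y)$ be the probability that the S6V model with $k$ particles, started from $\vec z$, occupies $\vec y$ at time $t$. By definition, the reversed process has transition probabilities $\bw_t(\vec y,\vec z)=\fw_t(-\vec y,-\vec z)$.

\begin{lemma}\label{lem:reversal}
We have $\fw_t(\vec z,\vec y)=\bw_t(\vec y,\vec z)$.
\end{lemma}

\begin{proof}
The probability $\fw_t(\vec z,\vec y)$ is the sum, over the configurations of $k$ lines that cross the rows $0,\dots,t-1$ from $\vec z$ to $\vec y$, of the product of the vertex weights. Rotation by $180^\circ$ maps these configurations bijectively to those from $-\vec y$ to $-\vec z$. It exchanges types IV and VI and fixes the other types. The vertices of types VI and IV are the left and right ends of the maximal occupied horizontal segments, so there are equally many of each. Hence the rotation preserves the weight.
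\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Lines never move west and reversed particles never move east. So neither side of \eqref{eq:main} changes if we delete the particles of $\vec g$ to the right of $y_1$, and we may assume that $\vec g$ has $\ell<\infty$ particles.

Let $I$ and $J$ range over the $k$-element subsets of $\{1,\dots,\ell\}$, and put
\[
w(I)=\prod_{j\in I}q^{-j},\qquad x_I(s)=\{x_j(s):j\in I\}.
\]
Since $N_{x_j(s)}(\vec g(s))=j$, the definition \eqref{eq:H} says that for every time $s$ and every $\vec z\in\YY^k$,
\begin{equation}\label{eq:Hw}
H(\vec g(s),\vec z)=\sum_I w(I)\,\id_{\{x_I(s)=\vec z\}}.
\end{equation}

At time $0$, put a mark on each line whose label is in $I$. The marks do not affect the lines. They travel along the lines, and can change lines only at type I vertices. There we apply the following rule with a new independent coin (Figure \ref{fig:marks}).
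\begin{itemize}
\item[(M)] Suppose that lines $j$ and $j+1$ touch. If only line $j$ is marked, its mark moves to line $j+1$ with probability $b_2$. If only line $j+1$ is marked, its mark moves to line $j$ with probability $b_1$. Otherwise nothing changes.
\end{itemize}

\begin{figure}[ht]
\centering
\touch{(-1,0)--(1,0)}{$b_2$}\qquad
\touch{(-1,0)--(0,0)--(0,1)}{$1-b_2$}\qquad
\touch{(0,-1)--(0,1)}{$b_1$}\qquad
\touch{(0,-1)--(0,0)--(1,0)}{$1-b_1$}
\caption{Rule (M). The shaded path of the mark reproduces types III--VI of Figure \ref{fig:types}, with the same weights.}
\label{fig:marks}
\end{figure}

Let $\PP_I$ be the joint law of the lines and the marks, and let $I(t)$ be the set of marked labels at time $t$. We show that both sides of \eqref{eq:main} equal
\[
S=\sum_I w(I)\,\PP_I\big(x_{I(t)}(t)=\vec y\big).
\]

\medskip\noindent
\textbf{Step 1: Forget the lines.}
Sample the lines and the marks together, vertex by vertex. Given everything sampled before a vertex, the marks that enter it obey rule (V). Indeed, if all entering lines are marked, the marks follow their lines, which obey (V). If a marked line touches an unmarked one, both lines turn, so the mark goes straight exactly when it changes lines. By (M), this has probability $b_1$ if it comes from the south and $b_2$ if it comes from the west.

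Thus the marks form an S6V model with $k$ particles started from $x_I(0)$. By \eqref{eq:Hw} with $s=0$ and Lemma \ref{lem:reversal},
\begin{equation}\label{eq:step1}
S=\sum_I w(I)\,\fw_t\big(x_I(0),\vec y\big)
=\sum_{\vec z\in\YY^k}H(\vec g,\vec z)\,\fw_t(\vec z,\vec y)
=\EE^{\vec y}\big[H(\vec g,\vec y(t))\big].
\end{equation}

\medskip\noindent
\textbf{Step 2: Condition on the lines.}
Given the lines, $I(t)$ is obtained from $I$ by a fixed finite sequence of moves (M), one for each type I vertex in the rows $0,\dots,t-1$. Each move satisfies detailed balance with respect to $w$, because it can only shift one mark between some $j$ and $j+1$, and
\[
q^{-j}\,b_2=q^{-(j+1)}\,b_1 .
\]
So each move preserves $w$, and therefore $\sum_I w(I)\,\PP_I(I(t)=J\mid\text{lines})=w(J)$ for every $J$. The law of the lines does not depend on $I$. Averaging over the lines and using \eqref{eq:Hw} with $s=t$, we get
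\[
S=\EE^{\vec g}\Big[\sum_J w(J)\,\id_{\{x_J(t)=\vec y\}}\Big]=\EE^{\vec g}\big[H(\vec g(t),\vec y)\big].
\]
Together with \eqref{eq:step1}, this proves \eqref{eq:main}.
\end{proof}

\begin{remark}
It is suggested in \cite[Remark 1.7]{Lin19} that the theorem extends to site-dependent parameters $b_{1,x},b_{2,x}\in(0,1)$ with $b_{1,x}=qb_{2,x}$. Suppose that both processes use these parameters at site $x$, and that $\sup_x b_{2,x}<1$, so that all jumps are finite. The proof above then gives duality with respect to
\[
c(\vec y)\,H(\vec g,\vec y),\qquad\text{where}\quad c(\vec y)=\prod_{i=1}^k\frac{1-b_{1,y_i}}{1-b_{2,y_i}}.
\]
Indeed, if (M) uses the local parameters, only Lemma \ref{lem:reversal} changes. In column $x$ of a configuration from $\vec z$ to $\vec y$, the number of type VI vertices minus the number of type IV vertices is $\id_{\{x\in\vec z\}}-\id_{\{x\in\vec y\}}$. Hence $c(\vec y)\,\fw_t(\vec z,\vec y)=c(\vec z)\,\bw_t(\vec y,\vec z)$, and we use this in the last equality of \eqref{eq:step1}.

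The factor $c$ cannot be dropped in general. For a single particle at $x$, with $\vec y=(x+1)$ and $t=1$, the two sides of \eqref{eq:main} are $q^{-1}(1-b_{1,x})(1-b_{2,x+1})$ and $q^{-1}(1-b_{1,x+1})(1-b_{2,x})$.
\end{remark}

\end{document}
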